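\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tO}{\widetilde O}

\begin{document}
\title{Exact ground state of classical dipoles on a helix of small pitch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the classical ground state of dipoles that move on a helix of radius $R$ and pitch $h$ and point along its axis. For every sufficiently small $h/R$ we prove that minimization over all positions gives an equidistant crystal, up to deviations that stay bounded as the particle number grows. The crystal consists of $m\simeq 2\pi^2(R/h)/\ln(R/h)$ twisted chains. The twist causes an inverse-square attraction between chains, and only an exponentially decaying repulsion opposes it. The same attraction makes every equidistant crystal with a fixed number $m\ge2$ of chains unstable at small pitch. We find the critical particle number in closed form. It approaches $233\,(R/h)^3$ for two chains and $210\,(R/h)^3$ for three. The speed of sound of the ground state scales as $(R/h)^{5/2}$, with an explicit correction from the number of chains.
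\end{abstract}

\maketitle

\section{Introduction}

Cold polar molecules and magnetic atoms interact through a long-range force whose sign depends on direction \cite{lahaye}. In a curved one-dimensional trap, particles that are far apart along the trap can be close in space, and the effective pair potential acquires many wells. The helix is the simplest homogeneous example. It may be realized around an optical nanofiber \cite{reitz}, and it has been proposed as a setting for a quantum liquid-gas transition \cite{law}.

Classical crystals of axial dipoles on a helix were studied numerically by Pedersen, Fedorov, Jensen and Zinner \cite{pedersen}. Starting from equidistant configurations with one to four dipoles per winding, they found head-to-tail chains. They also found that the chains cluster above a critical particle number, and that the speed of sound hardly depends on how many chains there are. The structure of lowest energy at large particle number was left open.

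Later work has treated quantum few-body states \cite{quantum}, rotating dipoles at fixed helical sites \cite{siemens}, and the equilibria of up to eight charges \cite{dorre}. To our knowledge the unconstrained ground state has not been found for any pitch. The standard crystallization proofs in one dimension \cite{ventevogel,gardner} use convexity or a single potential well, and do not cover an oscillating interaction.

Here we solve the problem at small pitch, without any assumption on the configuration or its density. The ground state is equidistant, but its number of chains diverges as $h/R\to0$, so it is none of the few-chain crystals. Several tools are borrowed. We use Ewald's splitting, the observation of S\"ut\H{o} that dense lattices minimize potentials with a non-negative, compactly supported Fourier transform \cite{suto}, and the known exponential interaction of straight dipole stacks \cite{allen}. The new elements are the attraction caused by the twist and a lower bound on the energy that is exact on the crystal.

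In section II we calculate the energy of equidistant crystals and state the main theorem. It is proved in section III. Sections IV and V treat the clustering threshold and the speed of sound, and section VI contains a summary and open questions.

\section{Dipoles on a helix}

\subsection{Classical energy}

We measure lengths in units of $h$ and energies in units of $d^2/(4\pi\epsilon_0h^3)$, where $d$ is the dipole moment. A particle at azimuthal angle $\phi$ has coordinate $x=R\phi$. One winding has $x$-length $L=2\pi R$, and our small parameter is $a=1/L$, which is $h/(2\pi R)$ in physical units. The pair potential is
\begin{equation}
V(x)=\Phi(\rho(x),ax),\qquad \rho(x)=2R\sin\frac{x}{2R},\qquad
\Phi(\rho,z)=-\partial_z^2\frac1{\sqrt{\rho^2+z^2}}=\frac{\rho^2-2z^2}{(\rho^2+z^2)^{5/2}} .
\end{equation}
For positions $x_1<\dots<x_N$ the energy is $E=\sum_{i<i'}V(x_{i'}-x_i)$, and the gaps are $\Delta_i=x_{i+1}-x_i$. The minimum of $E$ over all positions is $E_N$. An infinite lattice of spacing $g$ has energy per particle $e(g)=\sum_{k\ge1}V(kg)$.

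We put
\begin{equation}
\ell=\pi^{-1}\ln(1/a),\qquad \sigma=a^2/\ell^3 .
\end{equation}
The positive constants $c$ and $C$ do not depend on $a$ or $N$. We write $\tO(a^r)$ for a bound $Ca^r\ell^n$ with some fixed $n$, and $O(a^\infty)$ for a quantity smaller than every power of $a$. All error estimates refer to $a\to0$ and are uniform in $N$.

A minimizer exists, since $V\to+\infty$ at the origin and $V<0$ at large distance, which excludes a breakup into distant groups. Its gaps are bounded below by a standard argument \cite{blanc}. Let $r<1$ be the smallest gap, and consider a particle next to it. We have $V(x)\ge c|x|^{-3}$ for $|x|\le L/2$, and $|V(jL+t)|\le C(j^2+t^2)^{-3/2}$ for integer $j\ne0$ and $|t|\le L/2$. The potential energy of the particle is therefore at least $cr^{-3}-C/r$. It cannot be positive, because the particle could be moved far away. Hence
\begin{equation}\label{sep}
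\Delta_i\ge c_0
\end{equation}
for all $i$, with a constant $0<c_0\le1$.

\subsection{Long- and short-range parts}

Let $\Lambda=\ell^3$ and $J=\lceil\ell^4\rceil$. In the representation
\begin{equation}
\Phi(\rho,z)=\frac2{\sqrt\pi}\int_0^\infty(2s^2-4s^4z^2)\,e^{-s^2(\rho^2+z^2)}\,ds
\end{equation}
we call $\Phi^s$ the part with $s>1/\Lambda$ and $\Phi^l$ the rest. Their restrictions to the helix are $V^s$ and $V^l$.

The Fourier coefficients of $e^{-s^2\rho(x)^2}$ are $c_n(s)=e^{-2s^2R^2}I_n(2s^2R^2)\ge0$, and
\begin{equation}
V^l(x)=\frac1\pi\sum_n\int dk\int_0^{1/\Lambda}\frac{ds}s\,c_n(s)\,k^2e^{-k^2/4s^2}e^{i(2\pi n+k)x/L}.
\end{equation}
Define $P(x)$ by keeping only $|n|\le L/4\ell$ and inserting a smooth, even, non-negative cutoff that equals one for $|k|\le1$ and zero for $|k|\ge2$. The Fourier transform of $P$ is non-negative. It vanishes at the origin and at wave numbers of modulus at least $\pi/\ell$. Writing $E_f$ for the energy with pair potential $f$, positivity and Poisson summation give
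\begin{equation}\label{P}
E_P\ge-\tfrac12NP(0),\qquad \sum_{k\ge1}P(kg)=-\tfrac12P(0)\quad(g\le2\ell).
\end{equation}

Next let $v(x)=V^s(x)\sum_{|j|\le J}\chi(x-jL)$. Here $\chi$ is smooth and even, with bounded derivatives, and equals one on $[-J,J]$ and zero outside $[-J-1,J+1]$. Then
\begin{equation}\label{w}
V=P+v+w,\qquad |w|+|w'|+|w''|\le O(a^\infty)(1+|x|)^{-4}.
\end{equation}
For $V^s-v$ this bound follows from the Gaussian decay, since $J^2/\Lambda^2\ge\ell^2$. For the discarded values of $k$ it follows from the factor $e^{-k^2/4s^2}$. For the discarded $n$, a contour shift gives $c_n(s)\le\exp[1-2|n|\,{\rm arsinh}(1/2sR)]$. Their sum is thus $O(a^\infty)$ times any fixed power of $s$, and the power of $s$ provides the decay in $x$.

\subsection{Equilibrium configurations}

Let $T=L-\tau$ with $0\le\tau\le a$. A lattice with $mg=T$ consists of $m$ chains, each shifted sideways by $\tau$ per winding. We write $v(x)=\sum_{|j|\le J}v_j(x-jT)$, where $v_j(t)$ is supported in $|t|\le J+2$ and $v_{-j}(t)=v_j(-t)$. Define
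\begin{equation}
e_0=\sum_{j\ge1}v_j(0),\qquad U(t)=\sum_jv_j(t),\qquad B(t)=\frac12\sum_jj\,v_j(t).
\end{equation}
Thus $e_0$ is the energy of one chain and $U$ is the interaction of two chains, both computed with $v$. For $\ell\le g\le2\ell$, with $e_w(g)=\sum_{k\ge1}w(kg)$, we have exactly
\begin{gather}
e(g)=e_0+\sum_{k\ge1}U(kg)+e_w(g)-\tfrac12P(0),\label{e}\\
e'(g)=p+mb+e_w'(g),\qquad p=\sum_{k\ge1}kU'(kg),\qquad b=\sum_{k\in\mathbb Z}B'(kg).\label{eprime}
\end{gather}

To evaluate these quantities we expand
\begin{equation}
v_j(t)=\Phi^s\big(\rho(t-j\tau),\,j+a(t-j\tau)\big)+O(a^\infty)
\end{equation}
in $a$ and $\tau$, using $\rho(y)^2=y^2-\pi^2a^2y^4/3+\dots$. Each order costs a factor $\tO(a)$. The symmetry $(a,\tau,j)\to-(a,\tau,j)$ makes $U$ even and $B$ odd in $(a,\tau)$.

We sum over $j$ by Poisson's formula. The Fourier transform of $\Phi^s(t,z)$ in $z$ is $2k^2\int_{1/\Lambda}^\infty e^{-s^2t^2-k^2/4s^2}ds/s$. At $k=2\pi n\ne0$ it equals $2k^2K_0(|k|t)$, up to terms that sum to $O(a^\infty)$. The zero mode is fixed by
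\begin{equation}
\int\Phi^s\,dz=\int z\Phi^s\,dz=0,\qquad
\partial_t^2\int z^2\Phi^s\,dz=-4\psi(t),\qquad \psi(t)=\Big(\frac1{t^2}+\frac2{\Lambda^2}\Big)e^{-t^2/\Lambda^2}.
\end{equation}
For $t\ge c_0$ we obtain
\begin{align}
U(t)&=H(t)-2\tau^2\psi(t)+\tO(a^2e^{-2\pi t}+a^4),\label{U}\\
B'(t)&=2\tau\psi(t)+\tO(ae^{-2\pi t}+a^3),\label{B}
\end{align}
and both relations may be differentiated twice. Here
\begin{equation}
H(t)=16\pi^2\sum_{n\ge1}n^2K_0(2\pi nt)\simeq8\pi^2t^{-1/2}e^{-2\pi t}
\end{equation}
is the repulsion of two straight stacks \cite{allen}. Both $H$ and $H''$ are positive and decreasing. The function $\psi$ is decreasing, and $|\psi^{(n)}|\le Ct^{-2-n}$.

The second term in Eq.~(\ref{U}) is an attraction, equal to $-2\tau^2/t^2$ for $t\ll\Lambda$. In a twisted chain each dipole has a component transverse to the chain, and on neighbouring chains these components lie head to tail.

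At $t=0$ we write $\Phi^s=\Phi-\Phi^l$. For $\Phi$ we use $\Phi=-2|z|^{-3}+6\rho^2|z|^{-5}+\dots$, and for $\Phi^l$ we use Poisson summation. The result is
\begin{align}
e_0&=\zeta(3)(-2-6a\tau+6\tau^2)-\tau^2/\Lambda^2+\tfrac12P(0)+\tO(a^4),\\
B'(0)&=6\zeta(3)(a-2\tau)+2\tau/\Lambda^2+\tO(a^3).
\end{align}
Since $\psi-t^{-2}=\partial_t[(1-e^{-t^2/\Lambda^2})/t]$, one more Poisson summation gives $\sum_{k\ge1}\psi(kg)=\zeta(2)/g^2-1/(2\Lambda^2)+O(a^\infty)$. The cutoff $\Lambda$ now cancels. With $e^{-2\pi g}\le a^2$ we find
\begin{gather}
e(g)=F+\tO(a^4),\qquad p=\partial_gF+\tO(a^4),\qquad b=-\partial_\tau F+\tO(a^3),\label{F}\\
F(g,\tau)=-2\zeta(3)-6\zeta(3)a\tau+\big[6\zeta(3)-2\zeta(2)/g^2\big]\tau^2+H(g).
\end{gather}

Let $\tau_g$ minimize $F$ at fixed $g$, and let $f(g)$ be the minimum:
\begin{equation}\label{f}
\tau_g=\frac{a/2}{1-\zeta(2)/[3\zeta(3)g^2]},\qquad f(g)=-2\zeta(3)-3\zeta(3)a\tau_g+H(g).
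\end{equation}
The derivative $f'=H'+4\zeta(2)\tau_g^2/g^3$ has exactly one zero $\gamma$ in $[\ell,2\ell]$. It satisfies
\begin{equation}
\gamma=\ell+\frac5{4\pi}\ln\ell+O(1),\qquad \kappa:=H''(\gamma)\simeq f''(\gamma)\simeq\frac{\pi^3}3\sigma .
\end{equation}

Let $m$ be an integer nearest to $L/\gamma$, and put $\xi=m-L/\gamma$. The competing integer is $\bar m=m+1$ if $\xi\le0$, and $\bar m=m-1$ otherwise. From now on $g$ denotes a minimizer of $e$ on $[(L-a)/m,\,L/m]$. We define $\bar g$ in the same way from $\bar m$, and use bars for the quantities that belong to it.

The term $mb$ dominates Eq.~(\ref{eprime}) at both ends of the interval, and its sign forces the minimum into the interior. So $e'(g)=0$. Since $p=\tO(a^2)$, this gives $b=\tO(a^3)$, and then $\tau=\tau_g+\tO(a^3)$ and $p=f'(g)+\tO(a^4)$. Using $g-\gamma=-(\xi\gamma+\tau)/m$, we conclude that
\begin{equation}\label{b}
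p+e_w'(g)=-mb,\qquad b=(\xi+o(1))\,\kappa\gamma/m^2 .
\end{equation}
The same relations hold with bars, where $|\bar\xi|\le1$. Moreover $T-\bar T=\tO(a^2)$.

\medskip\noindent\textbf{Theorem 1.} \emph{There is $a_0>0$ such that the following holds for every $a<a_0$. Let $e_*=\min\{e(g),e(\bar g)\}$. There is a constant $C_a$, independent of $N$, such that}
\begin{equation}\label{main}
Ne_*\le E_N\le Ne_*+C_a\qquad\text{\emph{for all }}N.
\end{equation}
\emph{Every minimizer can be divided into at most $C_a$ consecutive domains, each assigned the spacing $g$ or $\bar g$, so that}
\begin{equation}\label{struct}
\sum_{i<N}\min\{1,(\Delta_i-g^{(i)})^2\}\le C_a ,
\end{equation}
\emph{where $g^{(i)}$ is the spacing assigned to particle $i$. Unless $e(g)=e(\bar g)$, the spacing of lower energy can be assigned to all particles.}
\medskip

By Eqs.~(\ref{F}) and (\ref{f}), $e_*=f(\gamma)+\tO(a^4)$. In particular the number of chains and the ground-state energy are
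\begin{equation}\label{asym}
m\simeq\frac{2\pi^2R/h}{\ln(R/h)},\qquad
e_*=-2\zeta(3)-\frac32\zeta(3)a^2-\Big(\frac{\pi^4}{12}+o(1)\Big)\frac{a^2}{\ln^2(1/a)} .
\end{equation}

\section{Ground state}

The upper bound in Eq.~(\ref{main}) follows from a finite piece of the better lattice, since $\sum_kk|V(kg)|<\infty$. For the lower bound we consider any configuration that obeys Eq.~(\ref{sep}). We show in turn that it costs energy to bend or break a chain, to change the distances between chains, and to change their number.

\subsection{Stiffness of the chains}

Let $\mu=\sum_i\delta(x-x_i)$, let $\mu_j$ be its translate by $jT$, and put $\nu_j=\mu_j-\mu$. We write $\langle\alpha,f\beta\rangle=\iint f(x-x')\,d\alpha(x)\,d\beta(x')$. The interaction across $j$ windings is $\langle\mu,v_j\mu_j\rangle$. Separating $v_j$ into its even and odd parts gives the identity
\begin{equation}\label{id}
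E_v=Ne_0+\sum_{i<i'}U(x_{i'}-x_i)+\sum_{j=1}^J\Big[-\tfrac12\langle\nu_j,v_j^{\rm e}\nu_j\rangle+\langle\mu,v_j^{\rm o}\nu_j\rangle\Big].
\end{equation}

We call particle $i^+$ the \emph{successor} of $i$ if $u_i=x_{i^+}-x_i-T$ satisfies $|u_i|<c_0/3$. Successors are unique, and the map $i\mapsto i^+$ is injective and preserves order. We set $u_i=0$ if $i$ has no successor. Let $n_0$ be the number of particles without a successor plus the number without a predecessor. The quantity
\begin{equation}
D=n_0+\sum_iu_i^2
\end{equation}
counts chain ends and measures bending.

Define $\|\nu\|_r^2=\int|\hat\nu(k)|^2(1+k^2)^{-r}dk$. We claim that
\begin{equation}\label{norm}
\|\nu_1\|_2^2\le CD,\qquad \|\nu_1\|_3^2\ge cD .
\end{equation}
For a test function $\varphi$, a linked pair contributes at most $|u_i|\sup|\varphi'|$ to $\int\varphi\,d\nu_1$, and an unlinked atom at most $\sup|\varphi|$. The suprema are over short intervals with bounded overlap. Sobolev's inequality on these intervals gives the first bound.

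For the second bound we build $\varphi$ from smooth bumps. At an unlinked atom we use a bump of radius $c_0/4$ whose central value is the sign of the atom. At a linked pair we use $-u_i(x-x_{i^+})$, kept unchanged up to distance $c_0/3$ from $x_{i^+}$ and cut off at $c_0/2$. No bump reaches another atom. Hence $\int\varphi\,d\nu_1=D$ and $\|\varphi\|_{H^3}^2\le CD$, which proves the claim.

Wave numbers $|k|>k_0$ contribute at most $k_0^{-2}\|\nu_1\|_2^2$ to $\|\nu_1\|_3^2$. For a sufficiently large constant $k_0$ we therefore have
\begin{equation}\label{low}
\int_{|k|\le k_0}|\hat\nu_1|^2dk\ge cD .
\end{equation}

Now write $v_j=-A_j+r_j$ for $j\ge1$, with the even function $A_j(t)=-\Phi^s(t,j)$. Its Fourier transform is
\begin{equation}
\hat A_j(k)=2\int_{1/\Lambda}^\infty(4s^4j^2-2s^2)\,e^{-s^2j^2-k^2/4s^2}\,\frac{ds}s .
\end{equation}
The integrand changes sign once, from negative to positive, and its integral over all $s>0$ is $2k^2K_0''(|k|j)>0$. Thus every $\hat A_j$ is positive. For $j=1$ the omitted part is negative, so $\hat A_1\ge2k^2K_0''(|k|)\ge c$ on $|k|\le k_0$. Equation (\ref{low}) gives $\sum_j\langle\nu_j,A_j\nu_j\rangle\ge cD$.

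The remainder $r_j$ and its first four derivatives are $\tO(a)$, both uniformly and in $L^1$. Also $\|\nu_j\|_2\le|j|\,\|\nu_1\|_2$. Every form $\langle\nu_n,r_j\nu_{n'}\rangle$ with $|n|,|n'|\le J$ is therefore at most $\tO(a)D$ in modulus, and the same holds for the even and odd parts of $r_j$. This controls the rest of the even term in Eq.~(\ref{id}). For the odd term we use
\begin{equation}
\langle\mu,v_j^{\rm o}\nu_j\rangle=\sum_{n=0}^{j-1}\langle\mu_{-n},v_j^{\rm o}\nu_1\rangle=j\langle\mu,v_j^{\rm o}\nu_1\rangle+\tO(a)D .
\end{equation}
The sum over $j$ is $\langle\mu,B\nu_1\rangle+\tO(a)D$. Put $b_i=\sum_{i'}B'(x_{i'}-x_i)$. A Taylor expansion at each linked pair gives $\langle\mu,B\nu_1\rangle=\sum_iu_ib_{i^+}+\tO(a)D$. Altogether
\begin{equation}\label{layer}
E_v\ge\sum_i\mathcal L_i+cD,\qquad \mathcal L_i=e_0+\sum_{k\ge1}U(x_{i+k}-x_i)+u_ib_{i^+}.
\end{equation}

Two remarks will be needed in section III D. First, the argument tolerates changes of size $o(1)$ in the thresholds $c_0$ and $c_0/3$. Second, suppose $v$ is replaced by an even potential of the same range that is $\tO(a^2)$ together with its derivatives. Then the same steps bound the difference between the energy and the corresponding $\sum_i\mathcal L_i$ by $\tO(a^2)D$. This uses only the first bound in Eq.~(\ref{norm}), so it remains true if some links are discarded.

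\subsection{Distances between the chains}

We label the gaps cyclically, with $\Delta_N=\infty$, and set $\delta_i=\min\{\Delta_i-g,1\}$. A gap is \emph{short} if $\Delta_i<0.6\ell$, \emph{long} if $\Delta_i>g+1$, and \emph{regular} if $|\Delta_i-g|\le1/\ell$. The number of short gaps is $n_s$.

The window $(i,k)$ consists of the gaps $\Delta_i,\dots,\Delta_{i+k-1}$, and $t$ denotes their sum. With sums over $n$ running through the window, define
\begin{equation}
\mathcal R_{ik}=U(t)-U(kg)-U'(kg)\sum_n\delta_n .
\end{equation}
Then $\sum_{i<i'}U(x_{i'}-x_i)=N\sum_{k\ge1}U(kg)+p\sum_i\delta_i+\sum_{i,k}\mathcal R_{ik}$. Only $k\le(J+2)/c_0=\tO(1)$ contributes.

If the window contains a short gap, Eq.~(\ref{U}) gives $\mathcal R_{ik}\ge-\tO(a^2)$. If it consists of that gap alone, then $\mathcal R_{i1}\ge H(0.6\ell)-\tO(a^2)\ge a^{5/4}$. All these windows together contribute at least $\frac12a^{5/4}n_s$.

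Now consider a window without short gaps. Put $Z=U-H$ if $k=1$, and $Z=U$ if $k\ge2$. On $t\ge0.6k\ell$ we have $Z=-2\tau^2\psi+\tO(a^{2.4})$, with two derivatives. If a long gap is present, replacing $t$ by $kg+\sum_n\delta_n$ can only lower $-2\tau^2\psi$, and $\sum_n\delta_n^2\ge1$ absorbs the error term. By Taylor's theorem, the contribution of $Z$ to $\mathcal R_{ik}$ is in all cases at least
\begin{equation}
-\big[Ca^2(k\ell)^{-4}+\tO(a^{2.4})\big]\,k\sum_n\delta_n^2 .
\end{equation}
The sum over $i$ and $k$ is at least $-C\sigma\ell^{-1}\sum_i\delta_i^2$.

There remains the term $H(\Delta_i)-H(g)-H'(g)\delta_i$. For a regular gap it is at least $(\frac12-o(1))\kappa\delta_i^2$. For any gap that is not long it is at least $\frac12H''(g+1)\delta_i^2\ge c\kappa\delta_i^2$. For a long gap it is at least $-H'(g)-H(g)\simeq\kappa(1/2\pi-1/4\pi^2)$. Therefore
\begin{equation}\label{R}
\sum_{i,k}\mathcal R_{ik}\ge\big(\tfrac12-o(1)\big)\kappa\sum_{\rm reg}\delta_i^2+c\kappa\sum_{\rm irr}\delta_i^2+ca^{5/4}n_s ,
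\end{equation}
where ``irr'' refers to all gaps that are not regular.

Next we compare $b_i$ with $b$. If a short gap lies within $(J+2)/c_0$ places of $i$, we use $|b_i-b|=\tO(a)$. Otherwise we apply Eq.~(\ref{B}) to the $k$th neighbour on each side. Up to the first long gap, its term differs from the lattice value by at most $Ca(k\ell)^{-3}\sum_n|\delta_n|$. Beyond that gap the difference is at most $Ca(k\ell)^{-2}$. If the nearest long gap is $n_i$ places away, we obtain
\begin{equation}
|b_i-b|\le\frac{Ca}{\ell^3}\sum_n\frac{|\delta_{i+n}|}{1+n^2}+\frac{Ca}{\ell^2(1+n_i)} .
\end{equation}
Squaring and summing gives $\sum_i(b_i-b)^2\le C\sigma\ell^{-1}\sum_i\delta_i^2+\tO(a^2)n_s$. We may thus replace $b_{i^+}$ by $b$ in Eq.~(\ref{layer}). The cost is half of the term $cD$ and a vanishing fraction of the right side of Eq.~(\ref{R}).

Finally we expand $w$ in the same way as $U$. By Eq.~(\ref{w}), each window has a remainder of at most $O(a^\infty)k^{-3}\sum_n\delta_n^2$. This follows from Taylor's theorem if the window has no long gap, and from the size of the three terms if it has one. Hence $E_w\ge Ne_w(g)+e_w'(g)\sum_i\delta_i-O(a^\infty)\sum_i\delta_i^2$.

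Adding $E_P$ and using Eqs.~(\ref{P}), (\ref{e}) and (\ref{b}), we arrive at
\begin{equation}\label{almost}
E-Ne(g)\ge cD+\big(\tfrac12-o(1)\big)\kappa\sum_{\rm reg}\delta_i^2+c\kappa\sum_{\rm irr}\delta_i^2+b\sum_i(u_i-m\delta_i).
\end{equation}

\subsection{Number of chains}

The last term in Eq.~(\ref{almost}) is present because the preferred number of chains, $L/\gamma$, need not be an integer. An irregular gap has $|\delta_i|>1/\ell$, so $m|b||\delta_i|=o(\kappa)\delta_i^2$, and this is absorbed.

Let $S_i$ be the sum of $\delta_n$ over the regular gaps of the window $(i,m)$. Then $\sum_iS_i=m\sum_{\rm reg}\delta_i$ and $\sum_iS_i^2\le m^2\sum_{\rm reg}\delta_i^2$. Consequently
\begin{equation}\label{Y}
E-Ne(g)\ge cD+c\sigma\sum_i\delta_i^2+\sum_iY_i,\qquad Y_i=b(u_i-S_i)+\frac{3\kappa}{8m^2}S_i^2 .
\end{equation}
By Eq.~(\ref{b}), we always have $Y_i\ge-C\kappa\gamma^2/m^2$.

Call $i$ \emph{clean} if it has a successor and $\Delta_i,\dots,\Delta_{i+m+1}$ are regular. At most $D+(m+2)\ell^2\sum_i\delta_i^2$ particles are not clean. Since $m=1/\tO(a)$, their contribution is absorbed by the first two terms of Eq.~(\ref{Y}).

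For a clean particle $S_i=x_{i+m}-x_i-T$, and so
\begin{equation}
X_i:=u_i-S_i=x_{i^+}-x_{i+m}.
\end{equation}
If $i^+=i+m$, then $X_i=0$ and $Y_i\ge0$. Otherwise $|X_i|\ge g-1$, and
\begin{equation}
Y_i=\frac\kappa{m^2}\Big[\xi\gamma X_i+\big(\tfrac38+o(1)\big)X_i^2\Big].
\end{equation}
This is positive if $\xi X_i\ge0$. It is also positive if $|i^+-i-m|\ge2$, because then $|X_i|\ge2g-2$ while $|\xi|\le\frac12$. The only remaining case is $i^+=i+\bar m$. Such a particle belongs to the competing crystal and has to be compared with it.

\subsection{Domains}

Call $i$ \emph{barred} if $i^+=i+\bar m$, and let $\bar N$ be the number of barred particles. They form runs of consecutive indices. If $i$ is the last particle of a run, then either $i+1$ has no successor or $i^++1$ has no predecessor. There are thus at most $Cn_0$ run ends.

A particle is \emph{interior} if it is farther than $(J+3)L$ from every run end. By Eq.~(\ref{sep}), only $\tO(a^{-1})n_0$ particles are not interior. We can therefore afford an error $\tO(a^2)$ for each of them, since the total, $\tO(a)n_0$, is absorbed by $cD$.

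We first show that Eq.~(\ref{layer}) still holds when $\mathcal L_i$ and $u_i$ are computed with $\bar T$ for all barred particles. Introduce a coordinate $y$ with $dy/dx=T/\bar T$ between the ends of each run and $dy/dx=1$ elsewhere. Since $T/\bar T=1+\tO(a^3)$, distances within the range of $v$ change by $\tO(a^2)$. In the new coordinate, a pair inside a run interacts through $\tilde v(y)=v(y\bar T/T)$. The difference $\tilde v-v$ and its derivatives are $\tO(a^2)$ for $|y|\ge c_0/2$. Each particle interacts through $v$ with $\tO(1)$ others, so
\begin{equation}
E_v(\{x_i\})=E_v(\{y_i\})+E_{\tilde v-v}(\{y_i\}_{\rm barred})+\tO(a)n_0 .
\end{equation}

We keep the original links and use the period $T$ in both terms. Equation (\ref{layer}) applies to the first term, by the first remark in section III A. The second remark applies to the second term. There the only discarded links involve particles that are not interior, and they cost $\tO(a)n_0$.

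The expression $\mathcal L_i$ is linear in the potential and invariant under a dilation of both coordinates and potential. For an interior barred particle the two contributions therefore add up exactly to $\mathcal L_i$ in the coordinate $x$ with period $\bar T$. For any other interior particle they give $\mathcal L_i$ with period $T$. For the remaining particles the same is true up to $\tO(a^2)$. Likewise, the displacements in $y$ agree with the redefined $u_i$ up to the factor $T/\bar T$, or up to $\tO(a^2)$ near the run ends. This proves the assertion.

We now repeat sections III B and III C, using $\bar g$, $\bar m$ and $\bar b$ for the barred particles and the gaps that follow them. The estimates are unchanged in the interior. Near a run end the following bounds suffice:
\begin{itemize}
\item A window that meets both kinds of gap has $U(t)\ge-\tO(a^2)$, and its lattice terms are $\tO(a^2)$.
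\item The replacement of $b_{i^+}$ costs $\tO(a^2)$ per particle, since $b_i=\tO(a)$.
\item The terms $bu_i$ and $bS_i$ are $\tO(a^3)$.
\item At most $k$ windows of length $k$ cross a given run end, so their $w$-terms sum to $O(a^\infty)$.
\end{itemize}
All of these errors are affordable.

A clean interior barred particle now has $X_i=0$. A clean interior particle that is not barred has $Y_i\ge0$ by section III C. No exceptional case is left, and
\begin{equation}\label{final}
E\ge(N-\bar N)\,e(g)+\bar N\,e(\bar g)+cD+c\sigma\sum_i\delta_i^2 .
\end{equation}
This gives the lower bound in Eq.~(\ref{main}).

For a minimizer, the upper bound now shows that $D$ and $\sum_i\delta_i^2$ are bounded independently of $N$. So is the number of runs, which proves Eq.~(\ref{struct}). If $e(g)\ne e(\bar g)$, the number of particles of the less favourable kind is bounded as well, and they can be reassigned at a bounded cost. This completes the proof of Theorem 1.

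\section{Normal modes}

We now turn to the few-chain crystals of Ref.~\cite{pedersen}. In this section $m\ge2$ is fixed while $R=1/(2\pi a)\to\infty$, and $g=T/m$ minimizes $e$ over $0\le\tau\le a$.

\subsection{Interaction of distant chains}

If $r$ is the spatial distance of a pair, differentiation gives $|V^{(n)}|\le Cr^{-5}\min(r,R)^{2-n}$ for $n\ge2$. Take $t=\alpha g$ with $0<\alpha<m$. Then $r\ge c(R+|j|)$ for all separations between $jT+t$ and $jL+t$.

We expand $V(jL+t-j\tau)$ and its derivatives in $j\tau$. The coefficients are analytic in $j$ in a strip of width of order $R$, so sums over all $j$ equal integrals up to exponentially small terms. Since
\begin{equation}
V(jL+t)=-\partial_j^2\big[\rho(t)^2+(j+at)^2\big]^{-1/2},
\end{equation}
the zeroth and first moments in $j$ vanish. The second moment is $4\ln\rho(t)$, apart from a divergent constant that is removed by the $t$-derivatives.

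It follows that $\sum_jV(jT+t)=O(R^{-4})$. The sum within one chain is $\sum_{j\ge1}V(jT)=\zeta(3)(-2-6a\tau+6\tau^2)+O(a^4)$. Therefore
\begin{equation}
\tau=\frac a2+O(a^2),\qquad e(g)=-2\zeta(3)-\frac32\zeta(3)a^2+O(a^4).
\end{equation}
These crystals miss the last term of Eq.~(\ref{asym}). Each chain circles the axis once in $L/\tau\simeq8\pi^2(R/h)^2$ windings. At $h=R$ this is 79, compared with about 75 in Ref.~\cite{pedersen}.

For the force constants $K(j)=V''(jT+t)$ the same expansion, with $(\ln\rho)''=-\rho^{-2}$, gives
\begin{equation}\label{mom}
\begin{gathered}
\sum_jK(j)=-2\tau^2(\rho^{-2})''+O(R^{-7}),\qquad \sum_jjK(j)=O(R^{-4}),\\
\sum_{\pm j>0}|j|K(j)=-(\rho^{-1})''+O(R^{-4}),\qquad \sum_j|j|^s|K(j)|\le CR^{s-4}\quad(0\le s\le3).
\end{gathered}
\end{equation}
In the first sum the remainder is the third Taylor term, which is bounded by $C\tau^3R^{-3}\sum_j|j|^3(R+|j|)^{-5}$. In the one-sided sums, replacing the sum by an integral costs $O(R^{-4})$.

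\subsection{Stability}

We place $N=mn$ dipoles at $x_i=ig$. Following Ref.~\cite{pedersen}, we test stability by the Hessian at these positions, without relaxing the ends. For displacements $\eta_i$ it is
\begin{equation}
Q=\sum_{i<i'}V''(x_{i'}-x_i)(\eta_{i'}-\eta_i)^2 .
\end{equation}
For $q=1,\dots,m-1$ define
\begin{equation}
k_q=\frac{q(m-q)}{4\pi\sqrt{24\zeta(3)}},\qquad
\beta_q=\frac18\sum_{\alpha=1}^{m-1}\Big(1-\cos\frac{2\pi q\alpha}m\Big)\Big(2\csc^3\frac{\pi\alpha}m-\csc\frac{\pi\alpha}m\Big).
\end{equation}

\medskip\noindent\textbf{Theorem 2.} \emph{Let $h/R\to0$ with $N(h/R)^3$ tending to a positive limit, and put}
\begin{equation}\label{Ncrit}
\mathcal C_m=m\min_q\frac2{k_q}\arctan\frac{\beta_q}{12\zeta(3)k_q}.
\end{equation}
\emph{If the limit is below $\mathcal C_m$, then $Q$ is eventually positive except on the overall translation. If it is above $\mathcal C_m$, then $Q$ eventually has a negative eigenvalue. The infinite $m$-chain crystal is unstable for all sufficiently small $h/R$.}
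\medskip

To prove this, write the displacements as $\eta_\alpha(l)$, with chain index $\alpha$ and winding index $1\le l\le n$. Let $n/R^3\to\lambda$, let $\nabla$ be the difference in $l$, and put $\|\eta\|^2=\max|\eta|^2+R^3\sum(\nabla\eta)^2$.

For two chains $\alpha<\alpha'$ let $y=\eta_{\alpha'}-\eta_\alpha$. Their contribution to $Q$ is
\begin{equation}\label{pair}
\sum_{l,l'}K(l'-l)\big[y(l)+\eta_{\alpha'}(l')-\eta_{\alpha'}(l)\big]^2
=-2\tau^2(\rho^{-2})''\sum_ly(l)^2+(\rho^{-1})''\big[y(1)^2+y(n)^2\big]+O(R^{-4})\|\eta\|^2 .
\end{equation}
Indeed, the terms $y(l)^2$ give the first sum in Eq.~(\ref{mom}), minus the partners that are missing beyond the two ends. These are counted by the one-sided sums. Replacing $y(l)$ there by its end value costs $R^{-3/2}\sum_j|j|^{3/2}|K(j)|\,\|\eta\|^2$. The squared differences cost $R^{-3}\sum_jj^2|K(j)|\,\|\eta\|^2$. In the mixed term we write the difference as a sum of gradients and move $y$ to the site of each gradient. Up to errors of the two kinds just estimated, this leaves $2\sum_jjK(j)\sum_ly\nabla\eta_{\alpha'}$. By Eq.~(\ref{mom}), all these terms are $O(R^{-4})\|\eta\|^2$.

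Within a chain, $V''(jT)\to12/j^5$ for each $j$, and $|V''(jT)|\le C/j^5$. This part of $Q$ is thus at least $c\sum(\nabla\eta)^2$. With $s=l/R^3$, its limit after multiplication by $R^3$ is $12\zeta(3)\sum_\alpha\int\eta_\alpha'(s)^2ds$. The limit is attained on smooth functions and is a lower bound along weakly convergent sequences.

A Fourier transformation in $\alpha$ diagonalizes the limiting form. We use the trigonometric sums \cite{calogero}
\begin{equation}
\sum_{\alpha=1}^{m-1}\Big(1-\cos\frac{2\pi q\alpha}m\Big)\csc^2\frac{\pi\alpha}m=2W,\qquad
\sum_{\alpha=1}^{m-1}\Big(1-\cos\frac{2\pi q\alpha}m\Big)\csc^4\frac{\pi\alpha}m=\frac23W(W+2),
\end{equation}
where $W=q(m-q)$. With $\tau\simeq1/(4\pi R)$, the component $q$ of $R^3Q$ becomes
\begin{equation}\label{robin}
12\zeta(3)\int_0^\lambda\big(|\hat\eta'|^2-k_q^2|\hat\eta|^2\big)\,ds+\beta_q\big(|\hat\eta(0)|^2+|\hat\eta(\lambda)|^2\big),
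\end{equation}
with $k_0=\beta_0=0$. For $q\ne0$ the lowest eigenvalue of this form changes sign when $\cos k_q(s-\lambda/2)$ obeys the boundary conditions. This happens at $12\zeta(3)k_q\tan(k_q\lambda/2)=\beta_q$.

For $m\lambda>\mathcal C_m$, a smooth trial function therefore makes $Q$ negative. A trial function of compact support and length greater than $\pi/k_q$ does the same in the infinite crystal.

For $m\lambda<\mathcal C_m$, suppose that $Q\le0$ along a sequence with $\max|\eta|=1$ and $\sum_\alpha\eta_\alpha(1)=0$. Then $\|\eta\|$ is bounded, so a subsequence converges uniformly and weakly in $H^1$. The limit is nonzero and makes the sum of the forms (\ref{robin}) non-positive, which is impossible. This proves Theorem 2.

Equation (\ref{robin}) identifies the cause of clustering. The attraction due to the twist acts along the whole length of the chains, whereas the repulsion that keeps them apart comes from their ends. A smaller pitch postpones the instability but never removes it.

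Equation (\ref{Ncrit}) gives $\mathcal C_2\approx233$ and $\mathcal C_3\approx210$. For three chains the resulting critical numbers are 1680 at $h/R=0.5$ and 970 at $h/R=0.6$, where Ref.~\cite{pedersen} reports about 1600 and 900. For two chains we get 550 at $h/R=0.75$, against about 600. Not all of the reported values agree this well. The leading-order formula does not reproduce the three-chain data at $h/R\ge0.9$, nor the stability of two chains up to $N=1600$ just below $h/R=0.65$.

\section{Speed of Sound}

We return to the ground-state lattice of Theorem 1. For unit mass its modes obey
\begin{equation}
(1+a^2)\,\omega^2(q)=2\sum_{k\ge1}V''(kg)(1-\cos qkg).
\end{equation}
Since $\sum_kk^2|V''(kg)|$ converges, the long-wavelength speed along the helix axis is given by $c_z^2=a^2g^2e''(g)/(1+a^2)$.

The potential $P$ does not contribute to $e''$, by Eq.~(\ref{P}), and $w$ contributes $O(a^\infty)$. The remaining part is
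\begin{equation}
\frac12\sum_{(j,k)\ne(0,0)}(jm+k)^2v_j''(kg)=\frac{m^2}2\sum_{j\ne0}\sum_kj^2v_j''(kg)+\tO(1),
\end{equation}
where we used Eqs.~(\ref{U}) and (\ref{B}) for the terms containing $k$. The coefficient of $m^2$ is the sum that produced the $\tau^2$ term of $F$, and it equals $\partial_\tau^2F+\tO(a^2)$. Restoring units, with particle mass $M$, we obtain
\begin{equation}
c_z^2=\frac{d^2}{4\pi\epsilon_0Mh^3}\Big[12\zeta(3)-\frac{m^2h^2}{6R^2}+\tO(a^2)\Big].
\end{equation}

The first term is the stiffness of an isolated chain, which accounts for the weak dependence on chain number seen in Ref.~\cite{pedersen}. The second is the softening due to the other chains, of relative order $1/\ln^2(R/h)$. The speed along the trap is larger than $c_z$ by a factor close to $2\pi R/h$. At fixed $R$ it therefore scales as $(R/h)^{5/2}$, which sharpens the roughly cubic dependence inferred from the numerical data.

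\section{Discussion and Outlook}

We have shown that classical dipoles on a helix of small pitch crystallize. The energy per particle, minimized over all configurations, tends to that of an equidistant lattice. The total deviation of a minimizer from this lattice stays bounded as $N\to\infty$. When the two competing lattices have equal energy, the same holds with a bounded number of domains.

The structure is set by a weak effect. Each chain twists in order to shorten its bonds, and twisted chains attract one another. They pack around the helix at a distance close to $(h/\pi)\ln(R/h)$, where the exponential repulsion takes over. The clustering of two or three chains above $N\simeq\mathcal C_m(R/h)^3$ is caused by the same attraction.

Our results are asymptotic in the pitch. We have not made the threshold $a_0$ explicit, and Theorem 1 makes no claim for $h/R$ of order one. The logarithmic forms in Eq.~(\ref{asym}) are approached slowly, so estimates should use the minimum of $f$ in Eq.~(\ref{f}). The ground state at prescribed density, and at moderate $N$ where the chain ends matter, remains open.

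The binding between chains is also very small compared with the binding within a chain. Thermal and quantum fluctuations should therefore disturb the lateral order first. It would be interesting to find out how much of it survives in a nanofiber trap, and what replaces it in a double helix \cite{reitz}.

\end{document}
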